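\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\Labc}{\Lambda^{abc}}
\newcommand{\dep}{\mathtt{dp}}
\newcommand{\ar}{\mathtt{ar}}
\newcommand{\tnf}{\mathtt{tnf}}
\newcommand{\BeT}{\mathtt{BeT}}
\newcommand{\args}{\mathtt{args}}
\newcommand{\Call}{\mathtt{Call}}
\newcommand{\App}{\mathrm{App}}
\newcommand{\Lam}{\mathrm{Lam}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\sysD}{\mathtt{D}}
\newcommand{\rax}{\mathtt{ax}}
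\newcommand{\rabs}{\mathtt{abs}}
\newcommand{\rapp}{\mathtt{app}}
\newcommand{\pabs}{\mathtt{abs}^\circ}
\newcommand{\papp}{\mathtt{app}^\circ}
\newcommand{\rwait}{\mathtt{wait}}
\newcommand{\rtop}{\mathtt{top}}
\newcommand{\tp}{\rightsquigarrow}
\newcommand{\dl}{{\bullet}}
\newcommand{\red}[1]{\xrightarrow{#1}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{Intersection Types for the Eight Infinitary $\lambda$-Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{intersection types, infinitary lambda-calculus, Berarducci trees, mute terms, strong normalization}

\begin{abstract}
We give an intersection type system that characterizes \textbf{weak normalization} in each of the eight infinitary calculi $\Labc$, and a variant that characterizes \textbf{strong normalization}. The answers to Klop's Problem by Vial and by Cerda and Dal Lago concern weak normalization in $\Lambda^{001}$, the calculus of B\"ohm trees. Ours also covers L\'evy-Longo and Berarducci trees, and needs no approximability criterion. The same rules characterize the \textbf{mute} terms and, for suitable base types, two terms have the same typings iff they have the same \textbf{Berarducci tree}. We also prove that weak normalization in $\Lambda^{111}$ and equality of Berarducci trees are $\Pi^0_3$-complete.
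\end{abstract}

\maketitle

\section{Presentation}

Intersection types characterize the usual notions of termination of the $\lam$-calculus, and non-idempotent intersection reduces their soundness to a counting argument~\cite{Gar94,dC18,BKV17}. \textbf{Klop's Problem} asks for a similar characterization of the hereditarily head normalizing terms, whose B\"ohm tree has no $\bot$. Tatsuta~\cite{Tat08} showed that this set is not recursively enumerable, and described it by typability with every member of a countable family of types. Vial~\cite{Via17,Via21} characterized it by a single infinite derivation, subject to a global condition called approximability. Recently, Cerda and Dal Lago~\cite{CD26a,CD26b} removed that condition for finite terms, by grading the members of an intersection with delays.

These results concern one calculus and one notion of normalization. Kennaway, Klop, Sleep and de Vries~\cite{KKSV97} defined eight calculi $\Labc$, where the bits $a$, $b$, $c$ say whether a term may be infinite through abstractions, functions and arguments respectively. The calculus $\Lambda^{000}$ is the finite one. The normal forms of $\Lambda^{001}$, $\Lambda^{101}$ and $\Lambda^{111}$ are the B\"ohm, L\'evy-Longo and Berarducci trees without $\bot$. Klop's Problem is about weak normalization in $\Lambda^{001}$, and the conclusion of~\cite{Via21} leaves L\'evy-Longo and Berarducci trees for future work.

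In this article we treat all eight calculi, on finite and infinite terms, with one family of type systems $\sysD^{abc}$.
\begin{itemize}
\item A term of $\Labc$ is \textbf{weakly normalizing} iff it has one of two fixed base types (Theorem~\ref{th:wn}). Derivations give the exact cost of computing each layer of the normal form.
\item It is \textbf{strongly normalizing} iff it has one of these types when the application rule is given one more premise (Theorem~\ref{th:sn}). A derivation then bounds the number of steps at each depth in all reduction paths.
\item A term is \textbf{mute} iff it has type $\bot$ in the empty context (Theorem~\ref{th:mute}). For suitable base types, equality of typings is exactly \textbf{equality of Berarducci trees} (Theorem~\ref{th:equality}).
\item On finite terms, weak normalization in $\Lambda^{111}$ and equality of Berarducci trees are \textbf{$\Pi^0_3$-complete} (Theorem~\ref{th:complexity}). The complexity of the latter was left open by Endrullis, Hendriks and Bakhshi~\cite{EHB12}.
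\end{itemize}
To our knowledge, weak normalization had been characterized by types only for $abc=000$ and $001$, and strong normalization only for $000$. The last item shows that the Berarducci case is not a variant of the B\"ohm case: the typability predicate of~\cite{CD26a} is $\Pi^0_2$, and no such predicate can capture it.

Several ingredients come from earlier work. Delays go back to Nakano~\cite{Nak00}, and Severi~\cite{Sev18} related them to L\'evy-Longo and B\"ohm trees. Intersections with delays are due to Cerda and Dal Lago, and our three ordinary rules are essentially a non-idempotent instance of their framework~\cite{CD26b}. Separate rules for the constructors that persist in the normal form come from~\cite{AGK18,KV20}. The use of automaton states as base types for untyped programs appears in~\cite{TK10}. Vial~\cite{Via18} used coinductive types to recognize the terms that never reduce to an abstraction. Our rule $\rwait$ resembles Mints' repetition rule (see~\cite{Aeh07}). Finally, the systems of~\cite{BD99,BBDV02} already discriminate Berarducci trees, with finite derivations and a type constant for zero terms. By Theorem~\ref{th:complexity}, such a system cannot have a recursively enumerable typing relation. We use infinite derivations instead, and none of our typing rules refers to reduction.

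\subsection*{Structure of the paper}
Sec.~\ref{s:intro} describes the difficulties informally. Sec.~\ref{s:terms} recalls the calculi and Sec.~\ref{s:system} defines the types. Subject reduction is proved in Sec.~\ref{s:dynamics} and subject expansion in Sec.~\ref{s:expansion}. Sec.~\ref{s:normalization} contains the two normalization theorems, and Sec.~\ref{s:berarducci} the results on Berarducci trees.

\section{Introduction}\label{s:intro}

\noindent\textbf{Applications that are never fired.}
Let $\Delta=\lam x.x\,x$, $\Omega=\Delta\,\Delta$, $\Delta_3=\lam x.x\,x\,x$ and $\Omega_3=\Delta_3\,\Delta_3$. Neither $\Omega$ nor $\Omega_3$ has a weak head normal form. Yet $\Omega_3\to\Omega_3\,\Delta_3\to\Omega_3\,\Delta_3\,\Delta_3\to\cdots$ converges in $\Lambda^{111}$ to a normal form. The root of $\Omega_3\,\Delta_3$ is final because $\Omega_3$ \emph{never} reduces to an abstraction. A derivation must therefore certify both that some reductions stop and that some events never happen. We obtain the first by counting the nodes of each \emph{level} of a derivation. We obtain the second from subject reduction, with \emph{neutral} types that no abstraction can have.

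\medskip
\noindent\textbf{Expansion without truncation.}
In~\cite{Via21}, a typing is pulled back along an infinite path by cutting it into finite derivations, expanding those, and taking a join. Here the premise that certifies a neutral type cannot be cut off. Instead we run an abstract machine along a standard reduction and solve one system of type equations read from the whole run. This is an infinitary form of de Carvalho's correspondence between derivations and runs of Krivine's machine~\cite{dC18}.

\medskip
\noindent\textbf{Arguments that are never used.}
For strong normalization, an argument must be typed even if it is erased or postponed forever. As in the finite case~\cite{BKV17}, we add a premise for it. The difficulty is to choose its delay, since reduction changes the depth of subterms. The right delay turns out to depend on the arity of a type.

\section{Infinite Terms and Berarducci Trees}\label{s:terms}

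\subsection{The eight calculi}

\textbf{Terms} are the finite or infinite trees generated by $t,u::=x\mid\lam x.t\mid t\,u$, up to $\alpha$-conversion. We take an uncountable set of variables, so that fresh ones are always available. A \textbf{position} is a word on $\{0,1,2\}$, where $0$ leads to the body of an abstraction, and $1$ and $2$ lead to the two sides of an application. We write $t\red{p}t'$ for the contraction of a $\beta$-redex at position $p$.

Fix $a,b,c\in\{0,1\}$. The \textbf{depth} $\dep(p)$ is obtained by counting $a$ for each $0$ in $p$, $b$ for each $1$, and $c$ for each $2$. A term, possibly with extra leaves $\bot$, is an \textbf{$abc$-tree} if it has no infinite branch of bounded depth. By K\"onig's lemma, this means that it has finitely many positions of each depth. The set $\Labc$ consists of the terms that are $abc$-trees. It is closed under subterms and reduction, and $\Lambda^{111}$ contains all terms.

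A \textbf{path} of ordinal length $\theta$ is a sequence of steps $t_\iota\red{p_\iota}t_{\iota+1}$ ($\iota<\theta$) that converges at every limit ordinal $\mu<\theta$. Convergence at $\mu$ means that $\dep(p_\iota)$ tends to infinity as $\iota$ tends to $\mu$, and that $t_\mu$ is the positionwise limit of the $t_\iota$. The path is \textbf{productive} (strongly convergent) if $\theta$ is not a limit or the depths also tend to infinity at $\theta$. It then has a last term $t_\theta$, and we write $t_0\to^\infty_{abc}t_\theta$.

If $t_0\in\Labc$, all the terms of the path are in $\Labc$, since a branch of bounded depth in a limit already occurs at an earlier stage. A path that is productive for $abc$ is productive for $111$. We write $\to^\infty$ for $\to^\infty_{111}$.

\begin{definition}
A term $t\in\Labc$ is \textbf{weakly normalizing} in $\Labc$ if $t\to^\infty_{abc}t'$ for some $t'$ without redex. It is \textbf{strongly normalizing} in $\Labc$ if every path from $t$ is productive.
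\end{definition}

\subsection{Top reduction}

The \textbf{top step} $\tp$ is defined inductively by
\[
u\,v\tp r[v/x]\qquad\text{whenever}\qquad u\tp^*\lam x.r .
\]
It is deterministic and stable under substitution. A top step consists of finitely many $\beta$-steps at positions of the form $1^k$, of which only the last is at the root. If $t$ has a top step, the list $\args(t)$ contains one pair $(s,k)$ for each of these $\beta$-steps, where $1^k$ is the position of the redex and $s$ is its argument.

A term is \textbf{top normal} if it has no top step. It is \textbf{mute} if its top reduction is infinite. Otherwise, $\tnf(t)$ is the top normal term that it reaches.

The \textbf{Berarducci tree}~\cite{Ber96} $\BeT(t)$ is defined together with a term $t_p$ for each of its positions $p$, starting from $t_\varepsilon=t$. If $t_p$ is mute, the tree has a leaf $\bot$ at $p$. Otherwise it has the root constructor of $\tnf(t_p)$ at $p$, and the $t_{pi}$ are the immediate subterms of $\tnf(t_p)$. This tree has no redex. We write $t^\circ$ for the term obtained from it by putting $t_p$ in place of each leaf $\bot$ at $p$.

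\begin{observation}\label{obs:eval}
If $\BeT(t)$ is an $abc$-tree, then $t\to^\infty_{abc}t^\circ$ in at most $\omega$ steps. In particular, $t\to^\infty t^\circ$ for every $t$.
\end{observation}

Indeed, list the positions of $\BeT(t)$ by increasing depth, prefixes first, and perform $t_p\tp^*\tnf(t_p)$ at each of those that do not carry $\bot$. The steps made for $p$ have depth at least $\dep(p)$.

\subsection{Standardization}

Let $\Rightarrow$ be the largest relation such that $t\Rightarrow t'$ implies $t\tp^*t_0$, for some $t_0$ that has the same root constructor as $t'$ and whose immediate subterms are related by $\Rightarrow$ to those of $t'$. The next lemma is a form of the standardization theorem of Endrullis and Polonsky~\cite{EP13} (see also~\cite{Cza20}). We include a proof.

\begin{lemma}\label{lem:standard}
If $t\to^\infty t'$, then $t\Rightarrow t'$.
\end{lemma}

\begin{proof}
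The relation $\Rightarrow$ is reflexive, and $t\tp^*t_1\Rightarrow t'$ implies $t\Rightarrow t'$. Moreover, $r\Rightarrow r'$ and $s\Rightarrow s'$ imply $r[s/x]\Rightarrow r'[s'/x]$. This is a coinduction: if $r'=x$, then $r[s/x]\tp^*s\Rightarrow s'$, and otherwise we substitute $s$ in the top reduction given by $r\Rightarrow r'$.

Next, $t\Rightarrow t'\red{p}t''$ implies $t\Rightarrow t''$, by induction on $p$. The only case to check is $p=\varepsilon$, with $t'=(\lam x.r')s'$. Then $t\tp^*u\,s$ and $u\tp^*\lam x.r$, with $r\Rightarrow r'$ and $s\Rightarrow s'$. Hence $t\tp^*r[s/x]\Rightarrow r'[s'/x]$.

Finally we show, by induction on $\theta$, that $t\Rightarrow t'\to^\infty t''$ implies $t\Rightarrow t''$ when the path has length $\theta$. Only limit ordinals remain. Let $S$ be the set of the pairs $(t,t'')$ obtained from paths of length at most $\theta$. It suffices to show that $S$ has the defining property of $\Rightarrow$. For shorter paths, this follows from the induction hypothesis. A path of length $\theta$ has no root step after some term $t'_\iota$ with $\iota<\theta$, and $t\Rightarrow t'_\iota$ by the induction hypothesis. The rest of the path splits into productive paths of length at most $\theta$ on the immediate subterms of $t'_\iota$, which gives the property.
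\end{proof}

\section{Delays in Derivations}\label{s:system}

\subsection{Types}

\begin{definition}
A \textbf{base} is a set $Q$ of base types with the following data.
\begin{itemize}
\item A subset of \textbf{neutral} types, containing a distinguished type $\bot$ and at least one other type.
\item For $q_1$ neutral and $q_2\in Q$, a set $\App(q_1,q_2)$ of neutral types other than $\bot$.
\item For $q_0\neq\bot$ neutral and $q_1\in Q$, a set $\Lam(q_0,q_1)$ of non-neutral base types.
\end{itemize}
An \textbf{environment} $\rho$ maps each variable to a neutral type other than $\bot$.
\end{definition}

The \textbf{small base} is $Q_0=\{\tN,\tL,\bot\}$, where $\tN$ and $\bot$ are neutral. For $q\in\{\tN,\tL\}$ we set $\App(\tN,q)=\{\tN\}$ and $\Lam(\tN,q)=\{\tL\}$, and the other sets are empty. Its only environment is the constant one, written $\rho_\tN$. A second base will be needed in Sec.~\ref{s:berarducci}.

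An \textbf{intersection} is a multiset $F=[\dl^{k_i}A_i]_{i\in I}$ of types with \textbf{delays} $k_i\in\mathbb N$, which has finitely many members of each delay. We omit $\dl^0$. We write $+$ and $\subseteq$ for multiset sum and inclusion, and $\dl^kF$ for the result of adding $k$ to all delays. \textbf{Types} are defined coinductively by
\[
A::=F_1\to\cdots\to F_m\to q\qquad(m\in\mathbb N,\ q\in Q),
\]
and $\ar(A)=m$ is the \textbf{arity}. Formally, types form the final coalgebra of the functor $X\mapsto(\mathcal M_{\mathrm{fin}}(X)^{\mathbb N})^*\times Q$. Thus any system of equations $X_j=F_{j,1}\to\cdots\to F_{j,m_j}\to A_j$ has a solution, when the $F_{j,i}$ are intersections of unknowns and the $A_j$ are given types.

\subsection{Derivations}

A \textbf{context} maps variables to intersections, and the operations above extend pointwise. The rules of $\sysD^{abc}$ are given in Fig.~\ref{fig:rules}.

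\begin{figure}[ht]
\[
\begin{array}{c}
\dfrac{}{x:[A]\vdash x:A}\ \rax
\qquad
\dfrac{\Gamma;x:F\vdash r:A\qquad F\subseteq G}{\Gamma\vdash\lam x.r:G\to A}\ \rabs
\qquad
\dfrac{\Gamma\vdash t:\bot}{\dl\Gamma\vdash t:\bot}\ \rwait
\\[4ex]
\dfrac{\Gamma\vdash u:[\dl^{k_i}A_i]_{i\in I}\to B\qquad(\Gamma_i\vdash v:A_i)_{i\in I}}
{\Gamma+\sum_{i\in I}\dl^{k_i}\Gamma_i\vdash u\,v:B}\ \rapp
\\[4ex]
\dfrac{\Gamma;x:[\dl^{k_i}q_0]_{i\in I}\vdash r:q_1\qquad q\in\Lam(q_0,q_1)}{\dl^a\Gamma\vdash\lam x.r:q}\ \pabs
\\[4ex]
\dfrac{\Gamma\vdash u:q_1\qquad\Gamma'\vdash v:q_2\qquad q\in\App(q_1,q_2)}{\dl^b\Gamma+\dl^c\Gamma'\vdash u\,v:q}\ \papp
\end{array}
\]
\caption{System $\sysD^{abc}$}\label{fig:rules}
\end{figure}

The \textbf{delay of a premise} is the exponent that the rule puts on its context. The \textbf{level} $\ell(\nu)$ of a node $\nu$ is the sum of the delays between the root and $\nu$. Each node also has a position in the subject of the root, which $\rwait$ leaves unchanged. As usual, premises are \emph{above} their conclusion.

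\begin{definition}\label{def:deriv}
A \textbf{derivation} is a tree of rules such that
\begin{itemize}
\item[(D1)] there are finitely many nodes at each level;
\item[(D2)] there is no infinite chain of consecutive $\rwait$-rules.
\end{itemize}
Its \textbf{weight} $w_d(\Pi)$ is the number of nodes of level at most $d$.

A \textbf{strong derivation} is a derivation over $Q_0$ without $\rwait$, in which each $\rapp$-rule concluding $u\,v:B$ has one \textbf{extra premise} $v:q$, with $q\in\{\tN,\tL\}$ and with delay $b\cdot\ar(B)+c$. The context of this premise, so delayed, is added to that of the conclusion.
\end{definition}

A rule has finitely many premises of each delay. By K\"onig's lemma, (D1) therefore says that every infinite branch crosses infinitely many positive delays. Unlike approximability, (D1) and (D2) are preserved when a rule is applied to derivations. For a finite subject, they just say that the tree is well-founded.

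\begin{observation}\label{obs:contexts}
The context of a node $\nu$ assigns to $x$ the multiset of the $\dl^{\ell(\nu')-\ell(\nu)}A$, where $\nu'$ ranges over the axioms $x:A$ above $\nu$ that type an occurrence of $x$ free in the subject of $\nu$.
\end{observation}

To see this, fix $d$ and compare the members of delay at most $d-\ell(\nu)$ on both sides, by induction on the finite tree of the nodes of level at most $d$. Conversely, this formula can serve to define the contexts. So we may describe a derivation by its subjects, types and levels, and check the conditions of $\rabs$ and $\pabs$ on the axioms.

A \textbf{typing} of $t$ is a pair $(\Gamma,A)$ such that $\Gamma'\vdash t:A$ is derivable for some $\Gamma'\subseteq\Gamma$. We write $\rho\vdash t:A$ if $\Gamma\vdash t:A$ is derivable for some $\Gamma$ in which every $\Gamma(x)$ contains only delayed copies of $\rho(x)$.

\begin{example}
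Let $R=[\dl^kR]_{k\geq1}\to\bot$. Rule $\rapp$ gives $x:[\dl^kR]_{k\geq0}\vdash x\,x:\bot$. Then $\rwait$ and $\rabs$ give $\vdash\Delta:R$, whence $\vdash\Omega:\bot$.

Now let $b=c=1$ and $R'=F\to\tN$, with $F=[\dl^kR']_{k\geq1}+[\dl^k\tL]_{k\geq1}$. Then $x:[R']+F\vdash x\,x:\tN$. Rule $\papp$, with the axiom $x:\tL$, gives $x:F\vdash x\,x\,x:\tN$. So $\vdash\Delta_3:R'$. Since also $\vdash\Delta_3:\tL$, we obtain $\vdash\Omega_3:\tN$.
\end{example}

\section{Statics and Dynamics}\label{s:dynamics}

In this section and the next, the base is arbitrary and so are the terms.

\subsection{Subject reduction}

An abstraction never has a neutral type. Indeed, by (D2), each of its types is produced by $\rabs$ or by $\pabs$.

\begin{proposition}[One-step subject reduction]\label{prop:sr}
Let $\Pi$ derive $\Gamma\vdash t:A$ and let $t\red{p}t'$. There is a derivation $\Pi'$ of $\Gamma'\vdash t':A$, with $\Gamma'\subseteq\Gamma$, made of nodes of $\Pi$ that keep their rule, type and level. Every node at $p$ other than a $\rwait$ is deleted, and the nodes whose position does not extend $p$ stay in place. If $\Pi$ is strong, so is $\Pi'$.
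\end{proposition}

\begin{proof}
Let $(\lam x.r)s$ be the redex, and let $\nu$ be a node at $p$ other than a $\rwait$. Its left premise does not have a neutral type, so $\nu$ is an $\rapp$ and that premise is an $\rabs$. By Observation~\ref{obs:contexts} and the condition $F\subseteq G$, the axioms on $x$ above this $\rabs$ can be matched injectively with argument premises of $\nu$ of the same type and level.

Delete $\nu$, the $\rabs$, and the unmatched derivations of $s$, including the extra one if $\Pi$ is strong. Put the derivation of $r$ in place of $\nu$, and replace each axiom on $x$ by the derivation matched with it. The nodes $\nu$ are pairwise incomparable, so we can do this for all of them at once and then update the subjects.

The remaining axioms keep their type, level and binder. Hence the conditions of $\rabs$ and $\pabs$ still hold, and $\Gamma'\subseteq\Gamma$. Condition (D1) is inherited. So is (D2), since a chain of $\rwait$-rules in $\Pi'$ is made of at most three such chains of $\Pi$. The remaining $\rapp$-rules keep their types and their extra premises.
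\end{proof}

\begin{proposition}[Infinitary subject reduction]\label{prop:isr}
Let $\Pi_0$ derive $\Gamma\vdash t_0:A$ and let $(t_\iota)$ be a path, taken with its last term if it is productive. There are derivations $\Pi_\iota$ of $\Gamma_\iota\vdash t_\iota:A$, with $\Gamma_\iota\subseteq\Gamma$, such that $\Pi_{\iota+1}$ comes from $\Pi_\iota$ by Proposition~\ref{prop:sr} and the sets of nodes decrease with $\iota$. Nodes keep their rule, type and level. If $\Pi_0$ is strong, so are the $\Pi_\iota$.
\end{proposition}

\begin{proof}
Let $\mu$ be a limit ordinal. For each $n$, all the steps close enough to $\mu$ occur at positions of length greater than $n$. From then on, the part of $\Pi_\iota$ at positions of length at most $n$ is constant, apart from its subjects and contexts. Let $\Pi_\mu$ be the union of these parts, with subjects read in $t_\mu$.

Any rule with its premises, any chain of $\rwait$-rules, and any finite set of axioms with their binders lie in one such part. So the rules, their conditions, (D2) and the inclusion $\Gamma_\mu\subseteq\Gamma$ are inherited from the $\Pi_\iota$. Condition (D1) holds because the nodes of $\Pi_\mu$ are nodes of $\Pi_0$.
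\end{proof}

\subsection{Progress}

\begin{lemma}\label{lem:root}
If $t$ has a type other than $\bot$, then every path from $t$ has finitely many root steps. In particular, a mute term has no type other than $\bot$.
\end{lemma}

\begin{proof}
The root of each $\Pi_\iota$ has level $0$ and is not a $\rwait$. So each root step deletes a node of level $0$.
\end{proof}

\begin{lemma}\label{lem:progress}
Let $\Pi$ be a derivation witnessing $\rho\vdash t:A$.
\begin{enumerate}
\item If $A$ is an arrow, then $t$ top reduces to an abstraction.
\item If $A$ is a base type and $t$ is top normal, then $\Pi$ ends with $\rax$, $\pabs$ or $\papp$, and $A\neq\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $w_0(\Pi)$. The last rule is not $\rax$, since $\rho$ gives base types. If it is $\rabs$, we are done. Otherwise it is $\rapp$, and $t=u\,v$ where $u$ has an arrow type by a derivation of smaller weight. So $u$ top reduces to an abstraction, and $t\tp t'$ for some $t'$. This top step ends with a root step. Proposition~\ref{prop:sr} thus gives a derivation of smaller weight for $t'$, to which the induction hypothesis applies.

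(2) Consider the lowest rule other than $\rwait$. It concludes $t:A$, so it is not $\rabs$. It is not $\rapp$, because $t$ would have a top step by (1). The three remaining rules do not produce $\bot$ under $\rho$, so there is no $\rwait$ below it.
\end{proof}

\section{Infinitary Subject Expansion}\label{s:expansion}

\subsection{Guides}

A \textbf{guide} is defined like a derivation, including (D1) and (D2), but it may also use the following rule, whose premise has delay $0$:
\[
\dfrac{\Gamma\vdash t':A\qquad t\tp t'}{\Gamma\vdash t:A}\ \rtop
\]
A \textbf{strong guide} uses only $\rax$, $\pabs$, $\papp$ and $\rtop$, and only the types $\tN$ and $\tL$. In it, each $\rtop$-rule with subject $t$ has, for each pair $(s,k)$ of $\args(t)$, an extra premise with subject $s$ and delay $bk+c$. Observation~\ref{obs:contexts} also holds for guides.

A guide may use $\rtop$ infinitely often on a branch, so these rules cannot be removed one at a time starting from the leaves. We remove them all at once.

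\begin{proposition}[Elimination of $\rtop$]\label{prop:elim}
If $\Gamma\vdash t:A$ has a guide, then it has a derivation. If it has a strong guide, then it has a strong derivation.
\end{proposition}

\begin{proof}
Write $t_g$ and $A_g$ for the subject and the type of a node $g$ of the guide. We may assume that the variables bound at distinct nodes of the guide are distinct and not free in $t$.

\medskip
\noindent\textbf{Step 1 (the machine).}
We build a tree, the \textbf{run}. Each of its nodes $\alpha$ carries a state $(u_\alpha,\pi_\alpha)$. Some nodes are push nodes. Each push node $\xi$ also serves as a fresh variable, called a \textbf{name}, which stands for a term $\val\xi$. The term $u_\alpha$ may contain names, and the \textbf{stack} $\pi_\alpha$ is a finite list of names. There are three transitions from a node to its child:
\[
\begin{array}{lrcll}
\text{push:}&(u\,v,\ \pi)&\mapsto&(u,\ \xi\,\pi)&\text{where $\xi$ is the current node and }\val\xi:=v,\\
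\text{pop:}&(\lam x.r,\ \xi\,\pi)&\mapsto&(r[\xi/x],\ \pi),\\
\text{call:}&(\xi,\ \pi)&\mapsto&(\val\xi,\ \pi).
\end{array}
\]
The names in $u_\alpha$ will be strict ancestors of $\alpha$, and so the names in $\val\xi$ will be strict ancestors of $\xi$. Hence only finitely many calls can be consecutive. For the same reason, recursively replacing each name $\xi$ in $u$ by $\val\xi$ gives a well-defined term $\overline u$ without names. If $u$ is not a name, then $u$ and $\overline u$ have the same root constructor.

\emph{Claim.} If $\overline u\tp t'$, the machine goes from $(u,\pi)$ to a state $(u',\pi)$ with $\overline{u'}=t'$, in finitely many transitions. The last one is a pop, and no member of $\pi$ is popped. The pushes $\xi$ correspond bijectively to the pairs $(s,k)$ of $\args(\overline u)$, with $\overline{\val\xi}=s$ and $|\pi_\xi|=|\pi|+k$.

The claim follows by induction on the definition of $\tp$. After some calls, the term is an application $u_1v$, and $\overline{u_1}$ top reduces to an abstraction. We push, and apply the induction hypothesis to each of those top steps, with the longer stack. After further calls the term is an abstraction, and we pop.

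\medskip
\noindent\textbf{Step 2 (the run).}
Each node $g$ of the guide receives a finite chain of nodes of the run, its \textbf{block}. The block starts with a state $(u,\varepsilon)$ such that $\overline u=t_g$. The block of the root starts with $(t,\varepsilon)$.
\begin{itemize}
\item If $g$ is a $\rtop$, its block consists of the transitions given by the claim. The state that they reach starts the block of the premise. If the guide is strong, each push node $\xi$ of the block also gets a second child $(\val\xi,\varepsilon)$, which starts the block of the corresponding extra premise.
\item If $g$ is a $\rwait$, its block is one node, called the \textbf{copy} of $g$. Its child has the same state and starts the block of the premise.
\item Otherwise, we make calls until the term is not a name. The node reached is the \textbf{copy} of $g$, and it ends the block. It has one child for each premise of $g$, which starts the block of that premise. This child carries the corresponding immediate subterm and the empty stack. For an abstraction, the bound variable is named as in $g$.
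\end{itemize}
For $\alpha$ in the block of $g$, we set $g(\alpha)=g$ and $\ell(\alpha)=\ell(g)$. Levels do not decrease along the run. Since blocks are finite, the run has finitely many nodes at each level.

\medskip
\noindent\textbf{Step 3 (the types).}
For a name $\xi$, let $\Call(\xi)$ be the set of the children of the call nodes on $\xi$. They are descendants of $\xi$ and they carry the term $\val\xi$. Let $(T_\alpha)$ be a solution of the equations
\begin{align*}
T_\alpha&=F_{\xi_1}\to\cdots\to F_{\xi_m}\to A_{g(\alpha)}\qquad\text{where }\pi_\alpha=\xi_1\ldots\xi_m,\\
F_\xi&=[\,\dl^{\ell(\gamma)-\ell(\xi)}\,T_\gamma\,]_{\gamma\in\Call(\xi)}.
\end{align*}
By Step 2, each $F_\xi$ has finitely many members of each delay, as required.

\medskip
\noindent\textbf{Step 4 (the derivation).}
We label each node $\alpha$ of the run with $u_\alpha:T_\alpha$ and choose its rule and premises as follows.
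\begin{itemize}
\item A push node $\xi$ is an $\rapp$. Its left premise is its first child, which has type $F_\xi\to T_\xi$. Its argument premises are the members of $\Call(\xi)$. In the strong case, its second child is the extra premise. The delay is the right one: it is $b|\pi_\xi|+c$, and $|\pi_\xi|=\ar(T_\xi)$ because $A_{g(\xi)}$ is a base type.
\item A node that pops $\xi$ is an $\rabs$ binding $\xi$, with its child as premise.
\item A call node is an axiom.
\item The copy of $g$ uses the rule of $g$, with its children as premises.
\end{itemize}
Every node but the root is a premise of exactly one node, which is one of its ancestors in the run. So we obtain a tree on the same set of nodes, in which the delay of each premise is the difference of the levels. This gives (D1). Chains of $\rwait$-rules are copied from the guide, which gives (D2).

It remains to check the binders. A name $\xi$ is popped once, in its own block, hence at level $\ell(\xi)$. It occurs in no term before that pop, so it is fresh for the abstraction. The axioms on $\xi$ are the call nodes on $\xi$. Each has the same type and level as its child, so together they form a submultiset of $F_\xi$. This is the condition of $\rabs$.

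Likewise, a variable $z$ bound at a node $g$ of the guide occurs in no term before the copy of $g$. The axioms on $z$ are copies of axioms of the guide, with the same types and levels, and the latter all lie above $g$. So the condition at $g$ implies the condition at its copy. Finally, the axioms on the free variables of $t$ are exactly the copies of those of the guide. Hence the root has context $\Gamma$.
\end{proof}

\subsection{Invariance of typings}

\begin{proposition}\label{prop:invariance}
If $t\to^\infty t'$, then $t$ and $t'$ have the same typings.
\end{proposition}

\begin{proof}
One inclusion is Proposition~\ref{prop:isr}. For the other, let $\Pi'$ be a derivation typing $t'$. By Lemma~\ref{lem:standard}, $t\Rightarrow t'$. Starting with $t$ at the root, we attach to each node $\nu$ of $\Pi'$ a term $s_\nu$ related by $\Rightarrow$ to the subject of $\nu$.

If $\nu$ is a $\rwait$, we give it the subject $s_\nu$ and pass $s_\nu$ to its premise. Otherwise, let $s_\nu\tp^*s$ be given by the definition of $\Rightarrow$. We replace $\nu$ by the $\rtop$-rules of this reduction, followed by the rule of $\nu$ with subject $s$, and we pass the immediate subterms of $s$ to the premises.

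Each node is replaced by finitely many nodes of the same level, and the axioms are unchanged. So we obtain a guide for $t$ with the context and type of $\Pi'$, and Proposition~\ref{prop:elim} applies.
\end{proof}

\section{Typing and Normalization}\label{s:normalization}

\subsection{What base types say}

A base can be read as a tree automaton. Let $T$ be a term, possibly with leaves $\bot$. A \textbf{labelling} of $T$ under $\rho$ gives a base type $\kappa(p)$ to each position $p$, and a neutral type $q_p\neq\bot$ to the variable bound at each abstraction position $p$, in such a way that:
\begin{itemize}
\item $\kappa(p)\in\App(\kappa(p1),\kappa(p2))$ at an application, and $\kappa(p)\in\Lam(q_p,\kappa(p0))$ at an abstraction;
\item a leaf $\bot$ is labelled $\bot$, a free variable $x$ is labelled $\rho(x)$, and a variable bound at $p$ is labelled $q_p$.
\end{itemize}

\begin{theorem}[Adequacy]\label{th:adequacy}
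For any term $t$ and base type $q$, we have $\rho\vdash t:q$ in $\sysD^{abc}$ iff $\BeT(t)$ is an $abc$-tree that has a labelling under $\rho$ with $\kappa(\varepsilon)=q$.
\end{theorem}

\begin{proof}
Let $\Pi$ witness $\rho\vdash t:q$. For each position $p$ of $\BeT(t)$, we construct a derivation $\Pi_p$ of $t_p:\kappa(p)$, in the environment $\rho$ updated with the types of the variables bound on the way to $p$. We start from $\Pi_\varepsilon=\Pi$. If $t_p$ is mute, then $\kappa(p)=\bot$ by Lemma~\ref{lem:root}. Otherwise, Proposition~\ref{prop:sr} turns $\Pi_p$ into a derivation for $\tnf(t_p)$. By Lemma~\ref{lem:progress}, it ends with a node $\nu_p$ that is an $\rax$, an $\pabs$ or an $\papp$. We take its premises as the $\Pi_{pi}$.

These three rules say that $\kappa$ is a labelling. Moreover, the $\nu_p$ are distinct nodes of $\Pi$, and $\nu_p$ has level $\dep(p)$ in $\Pi$. By (D1), $\BeT(t)$ has no infinite branch of bounded depth.

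Conversely, given a labelling, we build a guide in which each position $p$ contributes a chain of nodes of type $\kappa(p)$, starting at level $\dep(p)$. If $t_p$ is not mute, the chain consists of the $\rtop$-rules of $t_p\tp^*\tnf(t_p)$, followed by $\rax$, $\pabs$ or $\papp$. If $t_p$ is mute, it alternates $\rwait$ and $\rtop$ forever along the top reduction of $t_p$. Each chain has finitely many nodes at each level, and there are finitely many positions of each depth. So (D1) holds, and (D2) is clear. We conclude by Proposition~\ref{prop:elim}.
\end{proof}

\subsection{Weak normalization}

\begin{theorem}[Weak Normalization Theorem]\label{th:wn}
Let $a,b,c\in\{0,1\}$ and $t\in\Labc$. The following are equivalent.
\begin{enumerate}
\item $t$ is weakly normalizing in $\Labc$.
\item $\rho_\tN\vdash t:\tN$ or $\rho_\tN\vdash t:\tL$ in $\sysD^{abc}$ over the small base.
\item $\BeT(t)$ is an $abc$-tree without $\bot$.
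\end{enumerate}
\end{theorem}

\begin{proof}
In $Q_0$, the type $\bot$ takes no part in $\App$ and $\Lam$. So a tree with a labelling whose root is $\tN$ or $\tL$ has no leaf $\bot$. Conversely, a tree without $\bot$ and without redex has a labelling, with $\tL$ at the abstractions and $\tN$ elsewhere. Thus (2) and (3) are equivalent by Theorem~\ref{th:adequacy}.

By Observation~\ref{obs:eval}, (3) implies (1). Now assume $t\to^\infty_{abc}t'$, where $t'$ has no redex. Then $t'\in\Labc$ and $\BeT(t')=t'$. So $t'$ satisfies (3), hence (2). By Proposition~\ref{prop:invariance}, $t$ satisfies (2).
\end{proof}

\begin{remark}
For $abc=001$, condition (3) is hereditary head normalization. We thus recover the equivalences of the main theorem of~\cite{Via21}, with $\sysD^{001}$ in place of approximable unforgetful derivations. For $abc=101$, it says that the L\'evy-Longo tree has no $\bot$. The proof does not use confluence, which fails in several of the calculi.
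\end{remark}

For $t$ weakly normalizing in $\Labc$, let $C_d(t)$ be the total number of $\beta$-steps in the reductions $t_p\tp^*\tnf(t_p)$ with $\dep(p)=d$.

\begin{corollary}[Exact cost]
Every derivation as in Theorem~\ref{th:wn}(2) has at least $C_d(t)$ $\rabs$-rules of level $d$. One of them has exactly $C_d(t)$, for all $d$.
\end{corollary}

\begin{proof}
Follow the proof of Theorem~\ref{th:adequacy}. During a top step made for $p$, the subject is an application $u\,v$ where $u$ reduces to an abstraction. By subject reduction, $u$ has no neutral type. Since $\kappa(p)\neq\bot$, the last rule is $\rapp$. Its iterated left premises then have arrow types and the same level $\dep(p)$. So each $\beta$-step deletes an $\rabs$-rule of that level. Conversely, in the derivation obtained from the guide, the $\rabs$-rules are the pop nodes, and there is one for each $\beta$-step.
\end{proof}

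\subsection{Strong normalization}

The delay of the extra premise was chosen for the following lemma.

\begin{lemma}\label{lem:cover}
Let $\Pi$ be a strong derivation that concludes with a base type. At every position $p$ of its subject, $\Pi$ has a node whose level $\ell$ and type $B$ satisfy $\ell+b\cdot\ar(B)\leq\dep(p)$.
\end{lemma}

\begin{proof}
We use induction on $p$, the root being clear. The premise of an $\rabs$ has the same level and a smaller arity. The left premise of an $\rapp$ has the same level, while the arity grows by $1$ and the depth by $b$. The extra premise has arity $0$ and level $\ell+b\cdot\ar(B)+c\leq\dep(p)+c$. For $\pabs$ and $\papp$, the arity stays $0$, and level and depth grow by the same amount.
\end{proof}

\begin{theorem}[Strong Normalization Theorem]\label{th:sn}
Let $a,b,c\in\{0,1\}$ and $t\in\Labc$. The following are equivalent.
\begin{enumerate}
\item $t$ is strongly normalizing in $\Labc$.
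\item Every path of length $\omega$ from $t$ is productive.
\item $\rho_\tN\vdash t:\tN$ or $\rho_\tN\vdash t:\tL$ is witnessed by a strong derivation $\Pi$.
\end{enumerate}
In that case, every path from $t$ has at most $w_d(\Pi)$ steps of depth at most $d$.
\end{theorem}

\begin{proof}
Assume (3) and apply Proposition~\ref{prop:isr} to a path from $t$. All the $\Pi_\iota$ are strong. By Lemma~\ref{lem:cover}, a step of depth at most $d$ occurs at the position of a node of level at most $d$. This node is not a $\rwait$, so the step deletes it. This proves the bound, which implies (1). Clearly (1) implies (2).

Let now $\mathcal S$ be the set of the terms of $\Labc$ that satisfy (2). It is closed under reduction steps and subterms, and it contains no mute term. Give $s\in\mathcal S$ the type $\tL$ if $\tnf(s)$ is an abstraction, and $\tN$ otherwise. We build a tree of rules from $t\in\mathcal S$ upwards. If the current subject has a top step, we apply $\rtop$, with its extra premises. Otherwise we apply $\rax$, $\pabs$ or $\papp$. All subjects are in $\mathcal S$. The rules are correct, because variables have type $\tN$, and so does $u$ when $u\,v$ is top normal. By Proposition~\ref{prop:elim}, it suffices to show that this tree satisfies (D1), and so is a strong guide.

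Suppose that it does not. Since it is finitely branching, it has an infinite branch whose delays are all $0$ from some node on. Let $s_0,s_1,\ldots$ be the subjects from that node on. For each $i$, one of the following holds:
\begin{itemize}
\item[(i)] $s_{i+1}$ is a proper subterm of $s_i$, at depth $0$;
\item[(ii)] $s_{i+1}$ is a subterm at depth $0$ of a term obtained from $s_i$ by a finite reduction that contains a step of depth $0$.
\end{itemize}
Indeed, the premises of $\pabs$ and $\papp$ give (i), and the main premise of $\rtop$ gives (ii). Consider the extra premise for a pair $(s,k)$ of $\args(s_i)$, so that $bk+c=0$. If $k=0$, then $s$ is the argument of the application $s_i$, and (i) holds. If $k>0$, then $b=c=0$. The term $s$ then occurs at the position $1^k2$, of depth $0$, after zero or more steps at positions $1^j$, also of depth $0$. So (i) or (ii) holds.

If (ii) holds infinitely often, these reductions combine into a path of length $\omega$ from $s_0$ with infinitely many steps of depth $0$. This contradicts $s_0\in\mathcal S$. Otherwise, some $s_i$ has an infinite branch of depth $0$, which contradicts $s_i\in\Labc$.
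\end{proof}

\section{Mute Terms and Equality of Berarducci Trees}\label{s:berarducci}

\subsection{A type for mute terms}

\begin{theorem}\label{th:mute}
For any base and any $abc$, a term $t$ is mute iff $\vdash t:\bot$ is derivable in the empty context.
\end{theorem}

\begin{proof}
If $t$ is mute, alternating $\rwait$ and $\rtop$ gives a guide without axioms, and Proposition~\ref{prop:elim} applies. Conversely, $\vdash t:\bot$ gives $\rho\vdash t:\bot$ for any $\rho$. Only a leaf $\bot$ can be labelled $\bot$, so $\BeT(t)=\bot$ by Theorem~\ref{th:adequacy}.
\end{proof}

\subsection{The theory of the typings}

The base $Q_1$ borrows from~\cite{BD99} the idea of applying a type to a type. It consists of the finite expressions
\[
q::=x\mid\tN\mid\tL\mid\bot\mid q\,q\mid\lam x.q ,
\]
not taken up to $\alpha$-conversion. All are neutral except $\tL$ and those of the form $\lam x.q$. We set $\App(q_1,q_2)=\{q_1\,q_2,\ \tN\}$ for $q_1$ neutral, and $\Lam(x,q_1)=\{\lam x.q_1,\ \tL\}$ for $x$ a variable. The other sets $\Lam(q_0,q_1)$ are empty. Let $\rho_1$ be the environment $x\mapsto x$.

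\begin{theorem}\label{th:equality}
Terms with the same Berarducci tree have the same typings, for any base and any $abc$. In $\sysD^{111}$ over $Q_1$, the converse also holds.
\end{theorem}

\begin{proof}
Assume $\BeT(t)=\BeT(u)$. By Observation~\ref{obs:eval} and Proposition~\ref{prop:invariance}, it suffices to compare $t^\circ$ and $u^\circ$. They differ only by the mute subterms $t_p$ and $u_p$ at the positions $p$ of the leaves $\bot$. In a derivation typing $t^\circ$, each maximal subderivation at such a position has type $\bot$, by Lemma~\ref{lem:root}. Replace it by a derivation of $\vdash u_p:\bot$, given by Theorem~\ref{th:mute}. Contexts can only shrink. Finitely many of the replacements start at a level at most $d$, so (D1) is preserved, and so is (D2). Hence every typing of $t^\circ$ is a typing of $u^\circ$, and we conclude by symmetry.

Assume now that $t$ and $u$ have the same typings in $\sysD^{111}$ over $Q_1$. Write $T=\BeT(t)$ with pairwise distinct bound variables, none of them free in $t$ or $u$. Fix $n$ and label $T$ as follows. A leaf is labelled by itself. At positions of length at least $n$, applications are labelled $\tN$ and abstractions $\tL$. At shorter positions, we take $\kappa(p)=\kappa(p1)\,\kappa(p2)$ or $\kappa(p)=\lam x.\kappa(p0)$. Each bound variable is its own type. Since $T$ has no redex, this is a labelling under $\rho_1$.

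By Theorem~\ref{th:adequacy}, $\rho_1\vdash t:\kappa(\varepsilon)$. Hence $\rho_1\vdash u:\kappa(\varepsilon)$, and $\BeT(u)$ has a labelling with the same root label. By induction on positions of length less than $n$, the two trees have there the same shape, the same labels and the same types $q_p$. A leaf of $\BeT(u)$ labelled $x$ is either the free variable $x$ or a variable bound at a position $p$ with $q_p=x$. By the choice of names, $T$ has at that place the same free variable, or the variable bound at the same $p$. So the trees agree up to length $n$, and $n$ is arbitrary.
\end{proof}

\begin{remark}\label{rk:invariance}
The proof shows that every non-mute term has a type other than $\bot$ in $\sysD^{111}$ over $Q_1$. By Lemma~\ref{lem:root}, a term that has a path with infinitely many root steps is therefore mute. With Proposition~\ref{prop:invariance}, we also recover that $t\to^\infty t'$ implies $\BeT(t)=\BeT(t')$. Both facts are known~\cite{KKSV97}.
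\end{remark}

\subsection{Complexity}

\begin{theorem}\label{th:complexity}
On finite terms, weak normalization in $\Lambda^{111}$ and equality of Berarducci trees are both $\Pi^0_3$-complete.
\end{theorem}

\begin{proof}
The relation $\tp$ is $\Sigma^0_1$, so being top normal is $\Pi^0_1$. Hence it is $\Sigma^0_2$ to say that $\BeT(t)$ has a given constructor other than $\bot$ at a given position (bound variables being written as de Bruijn indices). The tree has no $\bot$ iff it has such a constructor at the root and at each child of a position that has one. Two trees are equal iff they have the same such constructors at every position. So both properties are $\Pi^0_3$, using Theorem~\ref{th:wn} for the first. For equality, this upper bound was noted in~\cite{EHB12}.

Let $X=\{e\mid\forall n\,\exists m\,\forall k\ R(e,n,m,k)\}$ be $\Pi^0_3$-complete, with $R$ recursive. Let $\mathtt I=\lam x.x$ and $\mathtt K=\lam xy.x$. Let $\mathtt S$ be the successor on Church numerals $\underline n$, and $\Theta$ be Turing's fixed point combinator. From $e$ we compute a closed term $\mathtt R$ such that $\mathtt R\,\underline n\,\underline m\,\underline k$ reduces to $\lam xy.x$ if $R(e,n,m,k)$ holds, and to $\lam xy.y$ otherwise. Set
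\begin{align*}
G&=\Theta\big(\lam g\,n\,m\,k.\ \mathtt R\,n\,m\,k\ (g\,n\,m\,(\mathtt S\,k)\,\mathtt I)\ (k\,\mathtt K\,(g\,n\,(\mathtt S\,m)\,\underline0))\big),\\
M&=\Theta\big(\lam f\,n\,z.\ z\,(G\,n\,\underline0\,\underline0)\,(f\,(\mathtt S\,n))\big),
\end{align*}
and write $G_{n,m,k}=G\,\underline n\,\underline m\,\underline k$. By a reduction that contains a root step,
\[
G_{n,m,k}\to^+
\begin{cases}
G_{n,m,k+1}\,\mathtt I&\text{if }R(e,n,m,k),\\
\lam y_1\ldots y_k.\,G_{n,m+1,0}&\text{otherwise.}
\end{cases}
\]
If $R(e,n,m,k)$ holds for all $k$, then $G_{n,m,0}\to^\infty J$, where $J$ is the normal form defined by $J=J\,\mathtt I$. Otherwise, let $k$ be the least failure. The $k$ abstractions then consume the $k$ copies of $\mathtt I$ produced so far, and $G_{n,m,0}\to^+G_{n,m+1,0}$ with a root step. By Remark~\ref{rk:invariance}, the tree of $G_{n,0,0}$ is $J$ if $\exists m\,\forall k\ R(e,n,m,k)$, and $\bot$ otherwise. The same remark gives
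\[
\BeT(M\,\underline n)=\lam z.\ z\ \BeT(G_{n,0,0})\ \BeT(M\,\underline{n+1}).
\]
Thus $e\in X$ iff $\BeT(M\,\underline0)$ has no $\bot$, and this holds iff that tree is the solution of $U=\lam z.z\,J\,U$. Finally, $U$ is the tree of a fixed finite term, obtained from the same construction with $R$ always true.
\end{proof}

Consider a type system whose typing relation is recursively enumerable. Having every type of a recursive family is then a $\Pi^0_2$ property, and so is having the same typings. Therefore Tatsuta's description of hereditary head normalization has no counterpart for $\Lambda^{111}$, and no such system satisfies Theorem~\ref{th:equality}.

\section{Conclusion}

We have characterized weak and strong normalization in all the calculi $\Labc$ (Theorems~\ref{th:wn} and~\ref{th:sn}). The same rules identify the mute terms and induce the equality of Berarducci trees. Soundness rests on counting the nodes of each level. Completeness rests on a single construction, which turns the run of a machine into a derivation.

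Two questions remain. The bound of Theorem~\ref{th:sn} is only an upper bound, and one may ask for derivations that give the exact maximal number of steps at each depth. One may also ask for a categorical model behind the typings of Theorem~\ref{th:equality}, in the way that the relational model lies behind finite multiset types.

\begin{thebibliography}{BBDV02}

\bibitem[Aeh07]{Aeh07} K.~Aehlig. A finite semantics of simply-typed lambda terms for infinite runs of automata. \emph{Logical Methods in Computer Science} 3(3), 2007.

\bibitem[AGK18]{AGK18} B.~Accattoli, S.~Graham-Lengrand and D.~Kesner. Tight typings and split bounds. \emph{Proc. ACM Program. Lang.} 2 (ICFP), 2018.

\bibitem[BBDV02]{BBDV02} S.~van Bakel, F.~Barbanera, M.~Dezani-Ciancaglini and F.-J.~de Vries. Intersection types for $\lam$-trees. \emph{Theoretical Computer Science} 272, 2002.

\bibitem[BD99]{BD99} A.~Berarducci and M.~Dezani-Ciancaglini. Infinite $\lam$-calculus and types. \emph{Theoretical Computer Science} 212, 1999.

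\bibitem[Ber96]{Ber96} A.~Berarducci. Infinite $\lam$-calculus and non-sensible models. In \emph{Logic and Algebra}, Marcel Dekker, 1996.

\bibitem[BKV17]{BKV17} A.~Bucciarelli, D.~Kesner and D.~Ventura. Non-idempotent intersection types for the lambda-calculus. \emph{Logic Journal of the IGPL} 25(4), 2017.

\bibitem[CD26a]{CD26a} R.~Cerda and U.~Dal Lago. Staying productive under the palm trees: on graded coeffect typing in the tropical semiring. arXiv:2608.02596, 2026.

\bibitem[CD26b]{CD26b} R.~Cerda and U.~Dal Lago. Graded intersection types. arXiv:2611.17127, 2026.

\bibitem[Cza20]{Cza20} \L.~Czajka. A new coinductive confluence proof for infinitary lambda calculus. \emph{Logical Methods in Computer Science} 16(1), 2020.

\bibitem[dC18]{dC18} D.~de Carvalho. Execution time of $\lam$-terms via denotational semantics and intersection types. \emph{Mathematical Structures in Computer Science} 28(7), 2018.

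\bibitem[EHB12]{EHB12} J.~Endrullis, D.~Hendriks and R.~Bakhshi. On the complexity of equivalence of specifications of infinite objects. \emph{ICFP}, 2012. arXiv:1207.0158.

\bibitem[EP13]{EP13} J.~Endrullis and A.~Polonsky. Infinitary rewriting coinductively. \emph{TYPES 2011}, LIPIcs 19, pages 16--27, 2013.

\bibitem[Gar94]{Gar94} P.~Gardner. Discovering needed reductions using type theory. \emph{TACS}, 1994.

\bibitem[KKSV97]{KKSV97} R.~Kennaway, J.~W.~Klop, M.~R.~Sleep and F.-J.~de Vries. Infinitary lambda calculus. \emph{Theoretical Computer Science} 175(1), 1997.

\bibitem[KV20]{KV20} D.~Kesner and P.~Vial. Consuming and persistent types for classical logic. \emph{LICS}, 2020.

\bibitem[Nak00]{Nak00} H.~Nakano. A modality for recursion. \emph{LICS}, 2000.

\bibitem[Sev18]{Sev18} P.~Severi. A light modality for recursion. arXiv:1801.00285, 2018.

\bibitem[Tat08]{Tat08} M.~Tatsuta. Types for hereditary head normalizing terms. \emph{FLOPS}, 2008.

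\bibitem[TK10]{TK10} T.~Tsukada and N.~Kobayashi. Untyped recursion schemes and infinite intersection types. \emph{FoSSaCS}, 2010.

\bibitem[Via17]{Via17} P.~Vial. Infinitary intersection types as sequences: a new answer to Klop's problem. \emph{LICS}, 2017.

\bibitem[Via18]{Via18} P.~Vial. Every $\lam$-term is meaningful for the infinitary relational model. \emph{LICS}, 2018.

\bibitem[Via21]{Via21} P.~Vial. Sequence types and infinitary semantics. arXiv:2102.07515, 2021.

\end{thebibliography}

\end{document}
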